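\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\FAut}{FAut}
\DeclareMathOperator{\LAut}{LAut}
\DeclareMathOperator{\FD}{FDeck}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ax}{Ax}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}

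\title[Fiber-preserving automorphism groups]{Finiteness properties of fiber-preserving automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surjection $A_\Lambda\to A_\Gamma$ of right-angled Artin groups determines the group of fiber-preserving automorphisms of $A_\Lambda$ and its subgroup of lifts of the identity. For the abelianization of a free group, the latter is $\IA_n$. We show that the finiteness properties known for abelian targets fail for non-abelian targets, however large the rank.

For a surjection $F_n\to F_m$ with $m\ge2$ and $n\ge m+2$, both groups are finitely generated and neither is finitely presented. For the standard surjection $F_n\to A_\Gamma$ with $n\ge4$, the group of lifts of the identity is not finitely generated unless $A_\Gamma$ is a direct product of free groups. The main tool is a contractible complex of free splittings, analogous to the disk complex of a handlebody.
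\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group (RAAG) of a finite simplicial graph $\Gamma$. A map of graphs $\varphi:\Lambda\to\Gamma$ that is onto on vertices induces a surjection $\phi:A_\Lambda\to A_\Gamma$. Oh, Seo and Tranchida \cite{OST} proposed to treat $\phi$ as a branched cover is treated in Birman--Hilden theory, by means of the exact sequence
\[
1\to\FD(\phi)\to\FAut(\phi)\to\LAut(\phi)\to1 .
\]
This sequence makes sense for any surjection of groups $\phi:E\to G$. The \emph{fiber-preserving} group $\FAut(\phi)$ is the stabilizer of $\ker\phi$ in $\Aut(E)$, the \emph{liftable} group $\LAut(\phi)$ is its image in $\Aut(G)$, and
\[
\FD(\phi)=\{\alpha\in\Aut(E)\mid\phi\circ\alpha=\phi\}
\]
is the group of \emph{lifts of the identity}. For regular coverings of graphs without isolated vertices, it is shown in \cite{OST} that $\LAut(\phi)$ is finitely generated and that $\FD(\phi)$ lies virtually in the Torelli subgroup. Section~1.4 of that paper asks for a description of $\FD(\phi)$ when there are isolated vertices, and singles out the case where both RAAGs are free.

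Suppose that $\Lambda$ has no edges, so that $A_\Lambda$ is a free group $F_n$. The following cases have been studied.
\begin{enumerate}
\item ($\Gamma$ is complete on $n$ vertices.) Here $\FD(\phi)=\IA_n$. Magnus \cite{Magnus} proved that it is finitely generated, and Day \cite{Day} and Wade \cite{Wade} extended this to the Torelli subgroups of all RAAGs. Krsti\'c and McCool \cite{KM97} showed that $\IA_3$ is not finitely presented.
\item ($\Gamma$ is a vertex.) Ershov \cite{Ershov} proved that $\FD(\phi)$ is finitely presented for $n\ge26$. It is not for $n=3$ \cite{KM97}.
\item ($\Gamma$ consists of $n-1\ge2$ isolated vertices.) Up to index two, $\FD(\phi)$ is the Birman kernel of Day and Putman \cite{DP}. They showed that it is finitely generated but not finitely presented.
\end{enumerate}

One might expect the failures on this list to be accidents of low rank, which disappear when the kernel of $\phi$ has enough generators. Linear algebra points the same way. For $F_{m+k}\to F_m$, the group $\FD(\phi)$ acts on the abelianized kernel $\Z[F_m]^k$, and the Steinberg group $\mathrm{St}_k(\Z[F_m])$ is finitely presented as soon as $k\ge4$ \cite{KM99}. We prove that for non-abelian targets there is no such stable range. Recall that finitely presented groups are of type $\FP_2$.

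\begin{introthm}\label{thm:A}
Let $\phi:F_n\to F_m$ be a surjection with $m\ge2$ and $n\ge m+2$. Then $\FD(\phi)$ and $\FAut(\phi)$ are finitely generated, and neither is of type $\FP_2$.
\end{introthm}

For most other RAAGs even the analogue of Magnus's theorem is false.

\begin{introthm}\label{thm:B}
Let $\Lambda$ consist of $n\ge4$ isolated vertices, and let $\phi:F_n\to A_\Gamma$ be induced by a map $\Lambda\to\Gamma$ that is onto on vertices.
\begin{enumerate}
\item If $A_\Gamma$ is not a direct product of free groups, then $\FD(\phi)$ is not finitely generated. If $A_\Gamma=\Z^2*\Z$, then $\FAut(\phi)$ is not finitely generated either.
\item If $A_\Gamma$ is non-abelian and $\Gamma$ has fewer than $n$ vertices, then $\FD(\phi)$ is not of type $\FP_2$.
\end{enumerate}
The conclusion of \textup{(2)} holds for every surjection $\phi:F_n\to G$ with $n\ge4$ that kills a primitive element, provided that $G$ surjects onto $F_2$.
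\end{introthm}

For the coverings considered in \cite{OST} we obtain the following.

\begin{introthm}\label{thm:C}
Let $\varphi:\Lambda\to\Gamma$ be a regular covering map of graphs of degree at least two.
\begin{enumerate}
\item If $\Gamma$ has at least two isolated vertices, then neither $\FD(\phi)$ nor $\FAut(\phi)$ is of type $\FP_2$.
\item If $\Gamma$ has an isolated vertex, and also a component that contains an edge and has connected preimage, then neither group is finitely generated.
\end{enumerate}
\end{introthm}

\subsection{Finite generation}
In the setting of Theorem~\ref{thm:A}, Proposition~\ref{prop:gens} gives explicit generators. They show that $\FD(\phi)$ acts on homology through a group containing $\GL_{n-m}(\Z)$, so it does not lie virtually in the Torelli subgroup. In the remaining case $n=m+1$, the group $\FAut(\phi)$ is the stabilizer of the conjugacy class of a cyclic free factor, by a theorem of Magnus \cite[Proposition II.5.8]{LS}. It is therefore finitely presented \cite{McCool}. Together with \cite{DP}, this settles finite generation and finite presentability of both groups for all surjections onto non-abelian free groups from free groups of finite rank.

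\subsection{Comparison with handlebodies}
Replace $F_n\to F_m$ by the map on fundamental groups from the boundary of a handlebody to the handlebody. Then $\FAut(\phi)$ corresponds to the handlebody group, which is finitely presented \cite{Wajnryb}, and $\FD(\phi)$ corresponds to the twist group, which is not finitely generated \cite{McC85}. Theorem~\ref{thm:A} shows that free groups behave differently on both counts. What does carry over is McCullough's theorem that the disk complex is contractible \cite{McC91}.

\begin{introthm}[Theorem~\ref{thm:contractible}]\label{thm:D}
Let $\phi:F_n\to F_m$ be a surjection with $n>m\ge1$. The poset of free splittings of $F_n$ whose vertex groups lie in $\ker\phi$, and are not all trivial, is contractible.
\end{introthm}

Our negative results come from cocycles on this complex and its variants. They are supported on splittings in which one cyclic or otherwise minimal subgroup witnesses the failure of $\phi$ to be injective, while every further element of $\ker\phi$ is very long. The existence of such splittings is analogous to the existence of the Masur domain \cite{Masur}, and it is where we need the target to be non-abelian.

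\subsection{Comparison with the Birman kernel}
The homology classes that we detect in Theorem~\ref{thm:A} are carried by pairs of commuting twists. Day and Putman \cite{DP} used classes of this kind to treat the case $n=m+1$. When $n\ge m+2$, the standard way to dispose of such a commutation relation is to derive it from others with the help of a spare generator in $\ker\phi$. The new point is that infinitely many of these relations lie too far from every spare generator for this to be possible.

\subsection{Direct products of free groups}
Our method does not decide finite generation in the case excluded from Theorem~\ref{thm:B}(1).

\begin{question}
Let $\phi:F_n\to A_\Gamma$ be as in Theorem~\ref{thm:B}, with $A_\Gamma$ a direct product of free groups that is neither free nor abelian. When is $\FD(\phi)$ finitely generated? What happens for $F_2\times F_2$?
\end{question}

\subsection{Guide to readers}
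Section~\ref{sec:pre} collects facts about splittings and folding. Section~\ref{sec:complex} proves Theorem~\ref{thm:D} and the positive half of Theorem~\ref{thm:A}. In Section~\ref{sec:twisting} we define twisting numbers, and in Section~\ref{sec:axes} we choose them so that they can change only at remote splittings. Section~\ref{sec:failure} assembles them into cocycles. Theorems~\ref{thm:A}--\ref{thm:C} are deduced in Section~\ref{sec:graphs}.

\section{Preliminaries}\label{sec:pre}

Given a surjection $\phi$, we call the elements of $\ker\phi$ \emph{null}. We use Nielsen's theorem that any two generating $k$-tuples of a free group are related by Nielsen moves \cite[Section I.2]{LS}.

\subsection{Splittings}
Groups act on trees without inversions, and edges have length one. We write $\|g\|_S$ for the translation length of $g$ on $S$, and $\Ax(g)$ for its axis. A \emph{splitting} of a group is a minimal action with trivial edge stabilizers on a simplicial tree that is not a point and has no vertex of valence two, taken up to equivariant isomorphism. We write $S\le S'$ if $S$ is obtained from $S'$ by collapsing edges. An automorphism $\alpha$ sends $S$ to the splitting $\alpha S$ on which $g$ acts as $\alpha^{-1}(g)$ acts on $S$.

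\begin{theorem}\label{thm:spines}\leavevmode
\begin{enumerate}
\item \textup{(\cite{CV}, \cite{Hatcher}; see also \cite{BF00}.)} The poset $X$ of splittings of $F_n$ with trivial vertex stabilizers is contractible. So is $\{S'\in X\mid S'\ge S\}$, for every splitting $S$ of $F_n$.
\item \textup{(\cite{GL}.)} Let $B$ be finitely generated, freely indecomposable and not cyclic, and let $k\ge1$. The poset of splittings of $B*F_k$ whose nontrivial vertex stabilizers are exactly the conjugates of $B$ is contractible.
\end{enumerate}
\end{theorem}

The second poset in (1) is the product, over the vertex orbits of $S$, of spines of Outer spaces of graphs with marked points.

\subsection{Folding}
Let $f:S\to T$ be an equivariant map of cocompact simplicial trees that is linear, and possibly constant, on each edge. An \emph{excursion} is a segment $[p,q]\subset S$ with $f(p)=f(q)$. Its \emph{depth} is the largest distance from $f(p)$ to a point of $f([p,q])$. Following Skora \cite{Skora} (see \cite[Section 3]{GL}), write $p\sim_tq$ if $[p,q]$ is an excursion of depth at most $t$. This is an equivalence relation. The quotient $S_t$ is a tree, obtained from $S$ by collapsing and folding, and $f$ factors as $S\to S_t\to T$. If $f$ maps edges to edges and $t$ is an integer, then both of these maps send edges to edges.

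The first lemma is a form of bounded cancellation \cite[Lemma 3.1]{BFH}.

\begin{lemma}\label{lem:bcc}
Let a group act on trees $\Sigma$ and $S$, with $V$ orbits of edges in $\Sigma$ and with trivial edge stabilizers in $S$. Let $f:\Sigma\to S$ be equivariant and map edges to edges. Then every excursion between vertices has depth at most $V$. If a fundamental domain of the axis of $z$ in $\Sigma$ contains an edge path of length $l$ on which $f$ is injective, then $\|z\|_S\ge l-2V$.
\end{lemma}

\begin{proof}
Two edges of $\Sigma_{t-1}$ with the same image in $S$ lie in different orbits. So the number of edge orbits drops whenever $\Sigma_{t-1}\to\Sigma_t$ is not injective. An excursion of depth $t$ contains excursions of every smaller integer depth, and the first claim follows.

Let $e$ be an edge of the given path at distance at least $V$ from both of its ends. Another edge of the axis with the same image would produce an excursion of depth greater than $V$. Hence the image of the axis crosses $f(e)$ exactly once. There are $l-2V$ such edges in each period.
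\end{proof}

The second lemma refines bounded cancellation, using the idea behind the proof of Whitehead's cut vertex lemma in \cite{HW}. Let $P$ be a free group of finite rank at least two, with a fixed basis and Cayley tree $Y_0$. Let $c$ be a reduced word that contains every reduced word of length two.

\begin{lemma}\label{lem:hair}
Let $P$ act freely and minimally on a simplicial tree $Y$. There is an equivariant map $h:Y\to Y_0$, sending vertices to vertices and linear on edges, with the following property. If $[q,q']$ is an excursion and $h(q)$ is a vertex, then no geodesic in $h([q,q'])$ issuing from $h(q)$ reads $c$ or $c^{-1}$ after its first edge.
\end{lemma}

\begin{proof}
Choose $h$ to minimize the total length of the images of the edge orbits. Collapse the edges on which $h$ is constant, and subdivide so that edges map to edges. At each vertex at least two directions have different images, since otherwise moving the image of that vertex would reduce the total length. So every edge lies on a line on which $h$ is injective. Consequently no tree obtained from $Y$ by folding towards $Y_0$ has a leaf.

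We may assume that $h$ is not injective. Let $t\ge1$ be the largest depth of an excursion between vertices, so that $Y_{t-1}\to Y_0$ is not injective. Let $\gamma$ be the geodesic from $h(q)$ to $h(q'')$, where $q''\in[q,q']$. For $\mu\in\gamma$ at distance at least one from $h(q)$, consider the largest subsegment of $[q,q']$ that contains $q''$ and whose image lies at or beyond $\mu$, as seen from $h(q)$. It is an excursion of depth at most $t-1$, so its endpoints define a point of $Y_{t-1}$. This point varies continuously with $\mu$. Thus $\gamma$, with its first edge removed, lifts to $Y_{t-1}$.

Fold the graph $Y_{t-1}/P$ to the rose $Y_0/P$ one edge at a time, and consider the last graph before the rose. It has two vertices $v_0$ and $v_1$. One letter $\xi$ labels two edges starting at $v_0$, and every letter other than $\xi^{\pm1}$ labels exactly one oriented edge. As $v_1$ is not a leaf, the edge labelled by some letter $\eta\ne\xi^{\pm1}$ starts at $v_1$. Then neither $\eta^{-1}\xi$ nor its inverse can be read in this graph. So the lifted part of $\gamma$ does not read $c^{\pm1}$.
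\end{proof}

If $c$ is cyclically reduced, then its Whitehead graph is complete, and by Whitehead's lemma \cite{Stallings} it lies in no proper free factor of $P$. Its axis therefore crosses every orbit of edges of $Y$.

\section{The complex of null splittings}\label{sec:complex}

Let $G$ act cocompactly on a simplicial tree $T$, with trivial edge stabilizers and no global fixed point. Let $\phi:F_n\to G$ be surjective and not injective. A subgroup of $F_n$ is \emph{small} if its image fixes a vertex of $T$. Let $\cS$ be the poset of splittings of $F_n$ with small vertex stabilizers. Let $\cD(\phi)\subset\cS$ consist of those in which some nontrivial null element is elliptic. When $T$ is the Cayley tree of $F_m$, this is the poset of Theorem~\ref{thm:D}.

\begin{theorem}\label{thm:contractible}
The poset $\cD(\phi)$ is contractible.
\end{theorem}

\begin{proof}
Write $\cD=\cD(\phi)$. The poset $\cS$ contains $X$, and it is contractible by Theorem~\ref{thm:spines}(1) and Quillen's fiber lemma \cite{Quillen}.

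Topologize $\cD$ by declaring the upward closed sets to be open. The map $\kappa:|\cD|\to\cD$ that sends each open simplex to its largest vertex is a weak homotopy equivalence \cite{McCord}. Continuous maps $\rho\le\kappa$ into $\cD$ are homotopic, by the homotopy that equals $\rho$ at time $0$ and $\kappa$ afterwards. So it suffices to construct a continuous map $\rho:|\cS|\to\cD$ such that $\rho\le\kappa$ on $|\cD|$.

\smallskip
\noindent\emph{Step 1: folding until a null element becomes elliptic.}
Let $S\in\cS$, and let $f:S\to T$ be $\phi$-equivariant and linear on edges. Let $Z_0\subset T$ consist of the vertices of $T$ and the images of the vertices of $S$. It is a finite union of $G$-orbits.

Let $g\neq1$ be null. If $g$ is elliptic in $S$, put $\tau(g)=0$. Otherwise $f(\Ax(g))$ is a finite subtree, and we let $\tau(g)$ be its circumradius. Then $g$ is elliptic in $S_t$ if and only if $\tau(g)\le t$. The number $2\tau(g)$ is a distance between points of $Z_0$, and these distances form a discrete set. So $\tau$ attains a minimum $t=t(f)$.

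Let $Z$ consist of $Z_0$ and all points at distance exactly $t$ from a point of $Z_0$. It meets each edge of $T$ in a finite set. Suppose that $p,q\in S$ lie over the same point $\mu$ of a component $I$ of $T\setminus Z$. Then $p\sim_tq$ if and only if every vertex of $[p,q]$ maps within distance $t$ of $\mu$. This condition does not change as $\mu$ moves in $I$. So $S_t$ is a cocompact simplicial tree whose open edges map homeomorphically to components of $T\setminus Z$.

Its edge stabilizers are trivial. If $t=0$, this holds because $S_t$ is a collapse of $S$. If $t>0$, a nontrivial element $g$ fixing an edge is null, and $f(\Ax(g))$ lies in the ball of radius $t$ about every point of an interval. Circumcenters in trees are unique, so $\tau(g)<t$, which is impossible.

The map $S_t\to T$ shows that the vertex stabilizers of $S_t$ are small and that there is no global fixed point. Thus the minimal subtree of $S_t$ defines an element $\rho(f)\in\cD$. It is unchanged if we first collapse edges of $S$ on which $f$ is constant. If $S\in\cD$, then $t=0$ and $\rho(f)\le S$.

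\smallskip
\noindent\emph{Step 2: if $f':S\to T$ is close to $f$, then $\rho(f')\ge\rho(f)$.}
Let $2\delta$ be the least length of a component of $T\setminus Z$, and let $\mathcal M$ be the set of midpoints of these components. For $\mu\in\mathcal M$ and $\zeta\in Z_0$ we have
\[
d(\zeta,\mu)\ge\delta\quad\text{and}\quad|d(\zeta,\mu)-t|\ge\delta .
\]
Suppose that $f'$ is within $\delta/3$ of $f$ on vertices. Then $t'=t(f')$ is within $\delta/3$ of $t$. It follows that an edge of $S$ passes over $\mu$ under $f$ if and only if it does under $f'$. It also follows that a vertex of $S$ maps within $t$ of $\mu$ under $f$ if and only if it maps within $t'$ of $\mu$ under $f'$, and that equality occurs in neither case.

So the points over $\mathcal M$ in the two quotient trees are in equivariant bijection: each is the same class of pairs $(e,\mu)$, with $e$ an edge of $S$. Such a point separates the images of two vertices $w,w'$ of $S$ exactly when $[w,w']$ contains an odd number of members of the class. Both trees are spanned by the images of the vertices of $S$. Hence they become equivariantly isomorphic when we collapse everything outside small intervals around the points over $\mathcal M$. This operation does not change the tree $S_t$ associated with $f$, because each of its edges contains one such point. Thus $\rho(f)$ is a collapse of $\rho(f')$.

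\smallskip
\noindent\emph{Step 3: a family of maps.}
For each $S\in\cS$, choose an equivariant map $f_S$ from its vertices to $T$. This is possible because the vertex stabilizers are small. A point of $|\cS|$ is a chain $S^0<\dots<S^k$ with weights $\lambda_0,\dots,\lambda_k$. Send each vertex $w$ of $S^k$ to the barycenter in $T$ of the points $f_{S^i}(w_i)$ with weights $\lambda_i$, where $w_i$ is the image of $w$ in $S^i$. Extend linearly to a map $f:S^k\to T$. It depends continuously on the weights, and it factors through $S^{k-1}$ when $\lambda_k=0$.

So $\rho(f)$ defines a map $|\cS|\to\cD$. By Step 2 it is continuous on each closed simplex. By Step 1 it satisfies $\rho\le\kappa$ on $|\cD|$.
\end{proof}

Now let $F_n$ have basis $a_1,\dots,a_m,z_1,\dots,z_k$, and let $\phi:F_n\to F_m$ kill the $z_i$. By Nielsen's theorem, every surjection of free groups of finite rank has this form. Clearly $\FAut(\phi)=\FD(\phi)\rtimes\Aut(F_m)$.

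\begin{proposition}\label{prop:gens}
The group $\FD(\phi)$ is generated by $\Aut(\langle z_1,\dots,z_k\rangle)$ together with the automorphisms
\[
z_i\mapsto a_jz_ia_j^{-1},\qquad a_j\mapsto a_jz_i,\qquad a_j\mapsto z_ia_j,
\]
each of which fixes the other basis elements.
\end{proposition}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Let $K$ be the subgroup generated by the listed elements. Day and Putman \cite[Theorem A]{DP} proved that the automorphisms which fix the conjugacy class of $z_k$ and induce the identity modulo $z_k$ are generated by
\[
s\mapsto sz_k,\qquad s\mapsto z_ks,\qquad z_k\mapsto sz_ks^{-1},
\]
where $s$ ranges over the other basis elements. With the induction hypothesis, this shows that $K$ contains the stabilizer in $\FD(\phi)$ of the conjugacy class of $\langle z_k\rangle$.

Consider the graph whose vertices are the conjugacy classes of null cyclic free factors, two being adjacent if they are generated by members of one basis. For $S\in\cD(\phi)$, the vertices that are elliptic in $S$ span a nonempty subgraph. It is connected, because primitive elements in different vertex orbits lie in a common basis, and Nielsen moves connect those in one vertex group. Every vertex lies in one of these subgraphs, and the subgraphs of comparable splittings meet. So the graph is connected by Theorem~\ref{thm:contractible}.

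By Nielsen's theorem, $\FD(\phi)$ acts transitively on the vertices and on the oriented edges of this graph. It is therefore generated by the stabilizer of $\langle z_k\rangle$ and, if $k\ge2$, the transposition of $z_{k-1}$ and $z_k$.
\end{proof}

\section{Twisting numbers}\label{sec:twisting}

In Sections~\ref{sec:twisting}--\ref{sec:failure} we fix a surjection $\phi:E\to G$ and a decomposition $E=B*C$, with $C$ free of finite rank, of one of three types.
\begin{enumerate}
\item[(I)] $E=F_n$ and $G=F_m$, with $m\ge2$ and $n\ge m+2$. The factor $B$ is infinite cyclic and null.
\item[(II)] $E=F_n$ with $n\ge4$, and $G=\Z^2*\Z$. The factor $B$ has rank two and maps onto $\Z^2$, and $C$ maps onto $\Z$.
\item[(III)] $B$ is the RAAG of a connected graph with an edge, and $G=\phi(B)*\phi(C)$. Here $\phi(B)$ is a nontrivial RAAG, and $\phi(C)$ is a nontrivial free group of smaller rank than $C$. Some homomorphism $B\to\Z$ is nonzero on $B\cap\ker\phi$.
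\end{enumerate}
Put $d=2$ in case (I), and $d=1$ in the other cases. Let $R=B\cap\ker\phi$, let $N$ be its normal closure in $E$, and let $\bar E=E/N=\phi(B)*C$. An element of $\bar E$ is called null if it dies in $G$. In each case $N\ne\ker\phi$, so nontrivial null elements of $\bar E$ exist. Define
\[
\Tw=\{\alpha\in\Aut(E)\mid\alpha|_B=\mathrm{id}\text{ and $\alpha$ induces the identity on }\bar E\}\le\FD(\phi).
\]

\subsection{A normal form}
After changing the complement $C$ if necessary, we have a decomposition $\bar E=Q*P$, where $P\le C$ is free with basis $p_0,\dots,p_s$ and $s\ge1$. We also have an element $\sa\in Q$ of infinite order and a homomorphism
\begin{equation}\label{eq:psi}
\psi:Q*P\to Q*\langle\sbb\rangle,\qquad\psi|_Q=\mathrm{id},\qquad\psi(p_i)=\sa^i\sbb\sa^{-i},
\end{equation}
which factors through $G$. These are obtained as follows.

In case (I), map $G$ onto the free group $\langle\sa\rangle*\langle\sbb\rangle$. Nielsen's theorem gives a basis $y,p_0,\dots,p_s$ of $C=\bar E$ in which $y$ maps to $\sa$ and $p_i$ maps to $\sa^i\sbb\sa^{-i}$. Take $Q=\langle y\rangle$ and identify $y$ with $\sa$.

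In the other cases take $Q=\phi(B)$, and map $\phi(C)$ onto $\langle\sbb\rangle$. Choose a basis $p_0,z_1,\dots,z_s$ of $C$ that maps to $\sbb,1,\dots,1$, and an element $x\in B$ with $\sa=\phi(x)\ne1$. Put $p_i=z_ix^ip_0x^{-i}$, and replace $C$ by $P$.

The kernel of the retraction $Q*\langle\sbb\rangle\to Q$ is free on the elements $q\sbb q^{-1}$ with $q\in Q$. So $\psi$ embeds $P$ in this kernel.

\subsection{The posets}
In cases (I) and (II), let $\cD=\cD(\phi)$, taking for $T$ the Cayley tree of $F_m$ or the Bass--Serre tree of $\Z^2*\Z$ with vertex group $\Z^2$. In case (III), let $\cD$ be the poset of Theorem~\ref{thm:spines}(2). In each case $\cD$ is contractible. The group $\FAut(\phi)$ acts on it, because automorphisms of $\Z^2*\Z$ preserve the conjugacy class of $\Z^2$, and in case (III) automorphisms of $E$ preserve that of $B$.

Let $\cD^B\subset\cD$ consist of the splittings in which $B$ is elliptic. For $S\in\cD^B$, let $v$ be the vertex fixed by $B$, with stabilizer $E_v$. The quotient $\bar S=N\backslash S$ is a tree on which $\bar E$ acts with trivial edge stabilizers. Its graph of groups is obtained from that of $S$ by dividing $E_v$ by the normal closure of $R$. Write $\bar v$ for the image of $v$. The map $\psi$ sends the vertex stabilizers of $\bar S$ into conjugates of $Q$, so $P$ acts freely on $\bar S$.

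Let $\cU\subset\cD^B$ consist of the splittings in which the vertex stabilizers that contain a nontrivial null element are exactly the conjugates of $B$.

\begin{lemma}\label{lem:U}
The set $\cU$ is upward closed in $\cD$. If $S\in\cD^B\setminus\cU$, then some nontrivial null element of $\bar E$ is elliptic in $\bar S$.
\end{lemma}

\begin{proof}
In case (III) we have $\cU=\cD$. In the other cases, let $S\in\cU$ and $S\le S'\in\cD$. Some vertex stabilizer of $S'$ contains a nontrivial null element, and every such stabilizer is conjugate to a free factor of $B$. Since $\phi$ is injective on the proper free factors of $B$, it is conjugate to $B$. So $S'\in\cU$.

Now let $S\in\cD^B\setminus\cU$. If a vertex outside the orbit of $v$ is fixed by a nontrivial null element, then this element survives in $\bar E$. Otherwise $E_v=B*B'$ with $B'\ne1$, and the stabilizer of $\bar v$ is $\phi(B)*B'$. In case (I) this group is null. In case (II) it is non-abelian and has abelian image in $G$.
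\end{proof}

\subsection{Twisting around $B$}
There is a nonzero homomorphism $\nu_0:R\to\Z$ that is invariant under conjugation by $B$. This is clear in cases (I) and (III). In case (II) we have $R=[B,B]$, and we use $R/[B,R]\cong\Z$. Fix $r\in R$ with $\nu_0(r)\ne0$.

The group $N$ is a free product of conjugates $gRg^{-1}$, one for each coset in $E/NB$. So there is a homomorphism $\nu:N\to\Z$ such that, for $b\in R$,
\[
\nu(gbg^{-1})=\begin{cases}\nu_0(b)&\text{if }g\in NB,\\0&\text{otherwise.}\end{cases}
\]
It is invariant under $\Tw$.

Let $a\in E$ have image $\bar a\in\bar E$ conjugate to a nontrivial element of $P$. Define
\[
Z(a)=\{S\in\cD^B\mid\bar v\text{ lies on the axis of $\bar a$ in }\bar S\}.
\]

\begin{lemma}\label{lem:state}
There are a function $s_a:\cD^B\setminus Z(a)\to\Z$ and a homomorphism $\chi_a:\Tw\to\Z$ with the following properties.
\begin{enumerate}
\item If $S\le S'$ in $\cD^B$ and $S\notin Z(a)$, then $S'\notin Z(a)$ and $s_a(S')=s_a(S)$.
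\item The group $\Tw$ preserves $Z(a)$, and $s_a(\alpha S)=s_a(S)+\chi_a(\alpha)$.
\item If $\alpha(a)=a$, then $\chi_a(\alpha)=0$. If $\alpha(a)=ra$, then $\chi_a(\alpha)=-\nu_0(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $S\notin Z(a)$ says that the segment $[\bar a\bar v,\bar a^{-1}\bar v]$ avoids $\bar v$. Lift this segment to a path in $S$ that starts at $av$. It ends at $na^{-1}v$ for some $n\in N$, and we put $s_a(S)=\nu(n)$.

The lift and the element $n$ are unique up to stabilizers in $N$ of vertices $w\notin Nv$. Such a stabilizer is generated by conjugates $gRg^{-1}$ with $gv=w$, so it lies in $\ker\nu$. Thus $s_a(S)$ is well defined. A collapse $S'\to S$ maps the segment for $S'$ onto the segment for $S$, and maps lifts to lifts. This proves (1).

An element $\alpha\in\Tw$ does not change $\bar S$ or $\bar v$, so it preserves $Z(a)$. Write $\alpha^{-1}(a)=n_1a$ and $\alpha^{-1}(a^{-1})=n_2a^{-1}$, with $n_1,n_2\in N$. The translate of our lift by $n_1$ runs from $\alpha^{-1}(a)v$ to $n_1nn_2^{-1}\alpha^{-1}(a^{-1})v$. So (2) holds with $\chi_a(\alpha)=\nu(n_1)-\nu(n_2)$. This is a homomorphism because $\nu$ is $\Tw$-invariant. If $\alpha(a)=ra$, then $n_1=r^{-1}$ and $n_2=a^{-1}ra$, and $\nu(n_2)=0$ because $a\notin NB$. This gives (3).
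\end{proof}

\section{Axes that avoid short null elements}\label{sec:axes}

Call a reduced word in $p_0,\dots,p_s$ \emph{wide} if it has two disjoint subwords, each of which involves both $p_0$ and $p_s$.

\begin{lemma}\label{lem:wide}
Let $z=q_1w_1\cdots q_lw_l$, where $l\ge1$, each $q_j\in Q$ is nontrivial, and each $w_j\in P$ is wide. Then $\psi(z)\ne1$.
\end{lemma}

\begin{proof}
Put $t_j=q_1\cdots q_j$. Then $\psi(z)=W_1\cdots W_l\,t_l$, where $W_j=t_j\psi(w_j)t_j^{-1}$. In the free basis $\{q\sbb q^{-1}\mid q\in Q\}$, the element $W_j$ is spelled by a copy of $w_j$ in the letters indexed by $t_j,t_j\sa,\dots,t_j\sa^s$. Since $t_j\ne t_{j\pm1}$, the first and last of these letters do not both belong to the alphabet of a given neighbor $W_{j\pm1}$. So the part of $W_j$ that cancels against either neighbor does not involve both of them. As $w_j$ is wide, some letter of every $W_j$ survives.
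\end{proof}

Fix a wide, cyclically reduced word $c\in P$ that is not a proper power and contains every reduced word of length two. The next lemma says that powers of $c$ remain long in every tree, relative to its volume. It is in the spirit of the subfactor projections of \cite{BF14}.

\begin{lemma}\label{lem:robust}
Let $P$ act freely and minimally on a simplicial tree $Y$ with $V$ orbits of edges. Let $p,p'$ be basis elements, and let $w$ be a reduced word containing $c^J$ or $c^{-J}$, where $J\ge18$. Then the distance in $Y$ between $\Ax(p)$ and $w\Ax(p')$ is at least $(J-18)V$.
\end{lemma}

\begin{proof}
In the Cayley tree $Y_0$, the geodesic from $1$ to $w$ follows the axis of a conjugate $c'$ of $c^{\pm1}$ for $J$ periods, in the positive direction. Let $\theta:Y_0\to\mathbb R$ be the projection to this axis, measured in periods and normalized so that $\theta(1)\le0$ and $\theta(w)\ge J$. Let $h:Y\to Y_0$ be given by Lemma~\ref{lem:hair}, and put $\Theta=\theta\circ h$. Then $\Theta(c'q)=\Theta(q)+1$.

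For vertices $q,q'$ of $Y$ and a vertex $q''\in[q,q']$, we claim that
\begin{equation}\label{eq:monotone}
\min(\Theta(q),\Theta(q'))-3\le\Theta(q'')\le\max(\Theta(q),\Theta(q'))+3 .
\end{equation}
Indeed, the geodesic from $[h(q),h(q')]$ to $h(q'')$ lies in the image of an excursion based at its initial point. If \eqref{eq:monotone} failed, it would follow the axis of $c'$ for three periods, contradicting Lemma~\ref{lem:hair}.

Let $q\in\Ax(p)$ and $q'\in w\Ax(p')$ be vertices of $Y$. The axis of $p$ in $Y_0$ passes through $1$ and shares less than one period with that of $c'$. So $\theta\le1$ along it, and hence $\Theta(p^{\pm i}q)\le1$ for large $i$. Since $q\in[p^{-i}q,p^iq]$, we get $\Theta(q)\le4$. In the same way $\Theta(q')\ge J-4$.

Let $\bar q$ and $\bar q'$ be the projections of $q$ and $q'$ to the axis of $c'$ in $Y$. Since $\bar q\in[c'^{-1}q,q]$ and $\bar q'\in[q',c'q']$, we get $\Theta(\bar q)\le7$ and $\Theta(\bar q')\ge J-7$. If $\bar q'$ preceded $c'^{J-18}\bar q$ along the axis, then \eqref{eq:monotone} would give $\Theta(\bar q')\le7+(J-18)+3<J-7$. Therefore
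\[
d(q,q')\ge d(\bar q,\bar q')\ge(J-18)\|c\|_Y\ge(J-18)V,
\]
where the last inequality holds because $c$ crosses every orbit of edges.
\end{proof}

\begin{proposition}\label{prop:axes}
For every integer $L\ge0$ there is a basis of $C$ containing distinct elements $a_1,\dots,a_d$, each conjugate into $P$, with the following property. If $S\in\bigcap_{i=1}^dZ(a_i)$, then every nontrivial null element of $\bar E$ has translation length greater than $L$ in $\bar S$.
\end{proposition}

\begin{proof}
Put $J=L+21$ and $u=c^{J+4}$. Let $a_1=u^{-1}p_0u$, and in case (I) let $a_2=yu^{-1}p_suy^{-1}$. The elements $u^{-1}p_iu$ form a basis of $P$, so the $a_i$ belong to a basis of $C$.

We first check that \emph{if $w\in P$ is nontrivial and contains neither $c^J$ nor $c^{-J}$, then $u^{-1}wu$ is wide}. If $w\in\langle c\rangle$, then $u^{-1}wu=w$ is wide. Otherwise, let $\theta$ be the projection of $Y_0$ to the axis of $c$, measured in periods, with $\theta(1)=0$. Then $\theta(w)<J$. The axes of $c$ and $wcw^{-1}$ share less than two periods, so $\theta(wu)<J+2$. Since $\theta(u)=J+4$, the geodesic from $u$ to $wu$ begins with $c^{-2}$. This geodesic spells $u^{-1}wu$, which is therefore wide.

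Now let $S\in\bigcap_iZ(a_i)$. Let $Y\subset\bar S$ be the minimal subtree of $P$, and let $V\ge1$ be its number of $P$-orbits of edges. Put $O=\{\bar v,y^{-1}\bar v\}$ in case (I), and $O=\{\bar v\}$ otherwise. By hypothesis, for each $o\in O$ the point $uo$ lies on the axis of $p_0$ or of $p_s$. In particular $O\subset Y$.

We build an $\bar E$-tree $\Sigma$ from disjoint copies of $Y$, indexed by $\bar E/P$. In case (I), glue the point $\bar v$ of $Y$ to the point $y(y^{-1}\bar v)$ of $yY$, and extend equivariantly. In the other cases, glue together the points $q\bar v\in qY$ for $q\in Q$, and extend equivariantly. The result is a tree, since it is obtained from a Bass--Serre tree of $P*\langle y\rangle$ or $P*Q$ by blowing up the vertices of type $P$ and collapsing the original edges. It has $V$ orbits of edges. The inclusion $Y\subset\bar S$ extends to an equivariant map $\Sigma\to\bar S$ that embeds each copy of $Y$.

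Suppose that $z\in\bar E$ is nontrivial and null, and that $\|z\|_{\bar S}\le L$. Then $\psi(z)=1$. As $\psi$ is injective on $Q$ and on $P$, we may conjugate so that $z=q_1w_1\cdots q_lw_l$, with $l\ge1$ and all syllables nontrivial. For each $j$, one period of the characteristic set of $z$ in $\Sigma$ passes through a copy of $Y$ along a translate of $[o,w_jo']$, for some $o,o'\in O$. By Lemma~\ref{lem:bcc},
\[
d\bigl(uo,\ (uw_ju^{-1})\,uo'\bigr)=d(o,w_jo')\le2V+L<(J-18)V .
\]
By Lemma~\ref{lem:robust}, the reduced word $uw_ju^{-1}$ contains neither $c^J$ nor $c^{-J}$. Hence every $w_j$ is wide. This contradicts Lemma~\ref{lem:wide}.
\end{proof}

\section{Failure of finiteness}\label{sec:failure}

\begin{theorem}\label{thm:main}
Let $\Tw\le H\le\FAut(\phi)$. In case \textup{(I)}, the group $H$ is not of type $\FP_2$. In cases \textup{(II)} and \textup{(III)}, it is not finitely generated.
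\end{theorem}

\begin{proof}
Suppose that $H$ is of type $\FP_d$. Let $M_*$ be a free resolution of $\Z$ over $\Z H$ with $M_d$ finitely generated.

Let $\cE$ be the simplicial set whose $k$-simplices are the sequences
\[
\bigl((S^0,h_0),\dots,(S^k,h_k)\bigr),\qquad S^0\le\dots\le S^k\text{ in }\cD,\quad h_i\in H .
\]
It is the product of the nerve of $\cD$ with a contractible simplicial set, so it is contractible. The diagonal action of $H$ is free. Thus the chain complex of $\cE$ is another free resolution, and there is an $H$-equivariant chain homotopy equivalence $\iota$ from $M_*$ to it. The simplices that occur in $\iota(M_d)$ involve only finitely many $H$-orbits of splittings.

\smallskip
\noindent\emph{Choice of the axes.}
For $S\in\cD$, let $N_S$ be the subgroup generated by the null elements that are elliptic in $S$. Let $\ell(S)$ be the least translation length in $S$ of a null element outside $N_S$, or $0$ if there is none. The function $\ell$ is invariant under $\FAut(\phi)$. So it is bounded by some integer $L$ on the splittings that occur in $\iota(M_d)$.

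Choose $a_1,\dots,a_d$ by Proposition~\ref{prop:axes}, and put $Z=\bigcap_iZ(a_i)$. By Lemma~\ref{lem:U} we have $Z\subset\cU$. For $S\in\cU$ we have $N_S=N\ne\ker\phi$, so some nontrivial null element of $\bar E$ has translation length at most $\ell(S)$ in $\bar S$. Hence $\ell>L$ on $Z$, and
\begin{equation}\label{eq:avoid}
\text{no splitting in $Z$ occurs in $\iota(M_d)$.}
\end{equation}

Let $\alpha_i\in\Tw$ send $a_i$ to $ra_i$, and fix $B$ and the other members of the chosen basis of $C$. These automorphisms generate a subgroup $W\cong\Z^d$ of $H$. Write $\chi_i$ for the restriction of $\chi_{a_i}$ to $W$. By Lemma~\ref{lem:state}(3),
\[
\chi_1\smile\dots\smile\chi_d\ne0\quad\text{in }H^d(W;\Z).
\]

\smallskip
\noindent\emph{The cocycle.}
Choose functions $\sigma_i:H\to\Z$ with $\sigma_i(1)=0$ and $\sigma_i(\alpha h)=\sigma_i(h)+\chi_i(\alpha)$ for $\alpha\in W$. Let $\cE^B\subset\cE$ consist of the simplices whose splittings all lie in $\cD^B$. On its vertices define
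\[
s_i(S,h)=\begin{cases}\sigma_i(h)&\text{if }S\in Z(a_i),\\ s_{a_i}(S)&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:state}(2), an element $\alpha\in W$ changes $s_i$ by the constant $\chi_i(\alpha)$. So
\[
\omega=\delta s_1\smile\dots\smile\delta s_d
\]
is a $W$-invariant cocycle on $\cE^B$. If the smallest splitting of a simplex lies outside $Z(a_i)$, then $s_i$ is constant on that simplex by Lemma~\ref{lem:state}(1). Thus $\omega$ vanishes on every simplex that involves no splitting in $Z$.

Extend $\omega$ by zero to $\cE$. It is still a cocycle. Indeed, if $\omega$ is nonzero on a face of a $(d+1)$-simplex, then one of the splittings of that simplex lies in $Z\subset\cU$. By Lemma~\ref{lem:U} its largest splitting lies in $\cU$, so the whole simplex lies in $\cE^B$.

\smallskip
\noindent\emph{The contradiction.}
Both resolutions are free over $\Z W$, so $\omega$ defines a class $[\omega]\in H^d(W;\Z)$ which can be computed in either. By \eqref{eq:avoid} we have $\omega\circ\iota=0$, and hence $[\omega]=0$.

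On the other hand, let $S^*$ be the Bass--Serre tree of the rose with vertex group $B$ whose petals are the chosen basis of $C$. It belongs to $Z$ and is fixed by $W$. The simplices of $\cE$ with vertices in $\{S^*\}\times W$ form the standard resolution for $W$. On these vertices $s_i(S^*,\alpha)=\chi_i(\alpha)$. Therefore $[\omega]=\chi_1\smile\dots\smile\chi_d\ne0$.
\end{proof}

The group $W$ contains no nontrivial inner automorphism, since it fixes a subgroup with trivial centralizer. So the same proof applies to the image of $H$ in $\Out(E)$.

\section{Maps of graphs revisited}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Finite generation follows from Proposition~\ref{prop:gens}. By Nielsen's theorem some basis element of $F_n$ is null. So we are in case (I), and Theorem~\ref{thm:main} applies to $H=\FD(\phi)$ and to $H=\FAut(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
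(1) The graph $\Gamma$ is not complete multipartite. So it has an edge together with a vertex adjacent to neither endpoint. Killing the other vertices gives a surjection $\bar\phi:F_n\to\Z^2*\Z$ that factors through $\phi$. Let $x,x'$ be vertices of $\Lambda$ over the endpoints of the edge, and put $B=\langle x,x'\rangle$. After multiplying the remaining basis elements by elements of $B$, we may assume that they map into the factor $\Z$. Thus $\bar\phi$ is of type (II). The associated group $N$ is the normal closure of $[x,x']$, which lies in $\ker\phi$. Therefore
\[
\Tw\le\FD(\phi)\le\FD(\bar\phi)\le\FAut(\bar\phi),
\]
and Theorem~\ref{thm:main} applies to $\FD(\phi)$. If $A_\Gamma=\Z^2*\Z$, then $\bar\phi=\phi$ and it also applies to $\FAut(\phi)$.

(2) We prove the general statement. Let $x$ be a null primitive element, and let $\bar\phi:F_n\to F_2$ be the composition of $\phi$ with a surjection $G\to F_2$. Then $\bar\phi$ is of type (I) with $B=\langle x\rangle$. Again $\Tw\le\FD(\phi)\le\FAut(\bar\phi)$, and Theorem~\ref{thm:main} applies. Under the hypotheses of (2), the group $A_\Gamma$ surjects onto $F_2$, and two vertices $x_1,x_2$ of $\Lambda$ with the same image give the null primitive element $x_1x_2^{-1}$.
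\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the Kurosh subgroup theorem, an automorphism of a RAAG permutes the conjugacy classes of the subgroups generated by the components that contain an edge.

(1) The preimages of the $m$ isolated vertices of $\Gamma$ are the $n$ isolated vertices of $\Lambda$, and $n\ge2m\ge m+2$. Let $\phi_0:F_n\to F_m$ be the restriction of $\phi$ to the subgroup they generate. Killing the other vertices gives a homomorphism $\Aut(A_\Lambda)\to\Aut(F_n)$, which is split by extending automorphisms by the identity. These maps make $\FD(\phi_0)$ a retract of $\FD(\phi)$, and $\FAut(\phi_0)$ a retract of $\FAut(\phi)$. Retracts of groups of type $\FP_2$ are of type $\FP_2$ \cite{Alonso}, so Theorem~\ref{thm:A} gives the result.

(2) Let $B$ be generated by the preimage of the given component, and let $C$ be generated by the isolated vertices of $\Lambda$. The restriction $\phi_0:B*C\to\phi(B)*\phi(C)$ is of type (III). Indeed, if $x_1\ne x_2$ are vertices in $B$ with the same image, then the exponent sum of $x_1$ is nonzero on the null element $x_1x_2^{-1}$.

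Let $H$ be $\FD(\phi)$ or $\FAut(\phi)$. A subgroup $H_0$ of finite index preserves each of the conjugacy classes mentioned above. Killing the remaining components gives a homomorphism $H_0\to\FAut(\phi_0)$. Its image contains $\Tw$, since elements of $\Tw$ extend by the identity to lifts of the identity. By Theorem~\ref{thm:main} this image is not finitely generated. Hence neither is $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alonso} J.~M. Alonso, \emph{Finiteness conditions on groups and quasi-isometries}, J. Pure Appl. Algebra \textbf{95} (1994).

\bibitem{BF00} M. Bestvina and M. Feighn, \emph{The topology at infinity of $\Out(F_n)$}, Invent. Math. \textbf{140} (2000).

\bibitem{BF14} M. Bestvina and M. Feighn, \emph{Subfactor projections}, J. Topol. \textbf{7} (2014).

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997).

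\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986).

\bibitem{Day} M.~B. Day, \emph{Symplectic structures on right-angled Artin groups: between the mapping class group and the symplectic group}, Geom. Topol. \textbf{13} (2009).

\bibitem{DP} M.~B. Day and A. Putman, \emph{A Birman exact sequence for $\Aut(F_n)$}, Adv. Math. \textbf{231} (2012).

\bibitem{Ershov} M. Ershov, \emph{On finite presentability of some partial Torelli subgroups of $\Aut(F_n)$}, arXiv:2601.01377.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007).

\bibitem{Hatcher} A. Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995).

\bibitem{HW} M. Heusener and R. Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019).

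\bibitem{KM97} S. Krsti\'c and J. McCool, \emph{The non-finite presentability of $\IA(F_3)$ and $\GL_2(\Z[t,t^{-1}])$}, Invent. Math. \textbf{129} (1997).

\bibitem{KM99} S. Krsti\'c and J. McCool, \emph{Presenting $\GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra \textbf{141} (1999).

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Magnus} W. Magnus, \emph{\"Uber $n$-dimensionale Gittertransformationen}, Acta Math. \textbf{64} (1935).

\bibitem{Masur} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems \textbf{6} (1986).

\bibitem{McCool} J. McCool, \emph{Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra \textbf{35} (1975).

\bibitem{McCord} M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966).

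\bibitem{McC85} D. McCullough, \emph{Twist groups of compact $3$-manifolds}, Topology \textbf{24} (1985).

\bibitem{McC91} D. McCullough, \emph{Virtually geometrically finite mapping class groups of $3$-manifolds}, J. Differential Geom. \textbf{33} (1991).

\bibitem{OST} S. Oh, D. Seo and P. Tranchida, \emph{Liftable automorphisms of right-angled Artin groups}, arXiv:2201.01215.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{Skora} R. Skora, \emph{Deformations of length functions in groups}, preprint, 1989.

\bibitem{Stallings} J.~R. Stallings, \emph{Whitehead graphs on handlebodies}, in: Geometric group theory down under, de Gruyter, 1999.

\bibitem{Wade} R.~D. Wade, \emph{Symmetries of free and right-angled Artin groups}, D.Phil. thesis, University of Oxford, 2012.

\bibitem{Wajnryb} B. Wajnryb, \emph{Mapping class group of a handlebody}, Fund. Math. \textbf{158} (1998).

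\end{thebibliography}

\end{document}
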